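\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tN}{\tilde{\mathcal{N}}}
\newcommand{\tA}{\tilde{\mathcal{A}}}
\newcommand{\tM}{\tilde{\mathcal{M}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Aubry-Mather theory and contact transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Mather, Aubry and Ma\~n\'e sets of a Tonelli Hamiltonian are symplectic invariants. We study what becomes of this fact for contact Hamiltonians $H(x,u,p)$. It fails already for discounted systems: on every sphere and every torus, and for every discount rate, there is a Tonelli system with an exact symplectic symmetry, isotopic to the identity, which moves the Aubry set off itself. For Hamiltonians non-decreasing in $u$ we find the exact obstruction. A contactomorphism isotopic to the identity which conjugates two such systems has an integer Maslov index along each semi-static orbit. This index is never negative, and the image of the orbit is semi-static if and only if the index is zero. Finally, without any monotonicity, a compactly supported conjugacy that can be deformed to the identity through Tonelli Hamiltonians induces a shift equivalence of the Lax-Oleinik semigroups and preserves the action minimizing sets.
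\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Motivation and assumptions}
A Tonelli Hamiltonian on $T^*M$ has three distinguished invariant sets of action minimizing orbits: the Mather, Aubry and Ma\~n\'e sets \cite{M1,M2}. Fathi's weak KAM theory \cite{Fa} describes them through viscosity solutions. Their definitions use the fibration $T^*M\to M$, but the sets do not depend on it. Following work of Paternain, Polterovich and Siburg \cite{PPS}, Bernard \cite{Be} proved that if $\psi$ is an exact symplectomorphism and both $h$ and $h\circ\psi$ are Tonelli, then $\psi$ maps the three sets of $h\circ\psi$ onto those of $h$. This is why one may look for them in normal form coordinates, and why symmetries preserve them (see \cite{So}).

Mar\`o and Sorrentino \cite{MS} and Mitake and Soga \cite{MK} extended Aubry-Mather and weak KAM theory to discounted systems. K. Wang, L. Wang and J. Yan \cite{WWY2,WWY3} extended them to contact Hamiltonian systems
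\begin{equation}\label{CH}\tag{CH}
\dot x=H_p,\qquad \dot p=-H_x-H_u\,p,\qquad \dot u=p\cdot H_p-H .
\end{equation}
Equations \eqref{CH} are covariant under contact transformations, so one has to ask:
\begin{quote}
\emph{Do the action minimizing sets belong to the contact flow, or only to the coordinates in which it is written?}
\end{quote}
To our knowledge this has not been answered, even for discounted systems. The closest results are the following. Arnaud, Humili\`ere and Viterbo \cite{AHV} defined a symplectically invariant Birkhoff attractor, which contains the discounted Aubry set and is usually larger. Arnaud, Su and Zavidovique \cite{ASZ} gave a discounted system whose global attractor is a $C^1$ submanifold but not a graph.

Let $M$ be a closed connected Riemannian manifold. Let $J=T^*M\times\R$, with points $(x,u,p)$, projection $\pi:J\to M$, contact form $\alpha=du-p\,dx$ and contact structure $\xi=\ker\alpha$. We consider $C^\infty$ Hamiltonians $H:J\to\R$ under the assumptions of \cite{WWY3}:
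\begin{itemize}
\item[\textbf{(H1)}] $H_{pp}$ is everywhere positive definite;
\item[\textbf{(H2)}] $H(x,u,\cdot)$ is superlinear for each $(x,u)$;
\item[\textbf{(H3)}] $0\le H_u\le\lambda$ for some constant $\lambda$;
\item[\textbf{(A)}] the set $\cS_-(H)$ of viscosity solutions of $H(x,v,Dv)=0$ is not empty.
\end{itemize}
We call $H$ \emph{discounted} if $H=\lambda u+h(x,p)$ with $\lambda>0$ and (H1), (H2) hold. We write $\Phi^H_t$ for the local flow of \eqref{CH} and $T^H_t$ for the backward Lax-Oleinik semigroup. The Mather, Aubry and Ma\~n\'e sets are denoted by $\tM(H)$, $\tA(H)$ and $\tN(H)$. Their definitions are recalled in Appendix \ref{gene}.

Let $\Psi$ be a contactomorphism of $J$, with $\Psi^*\alpha=a\alpha$ and $a>0$. It conjugates the flow of a Hamiltonian $K$ to the flow of
\[
\Psi_*K:=(aK)\circ\Psi^{-1}.
\]
We always assume that $\Psi=\Psi_1$ for a given smooth path $(\Psi_s)_{s\in[0,1]}$ of contactomorphisms with $\Psi_0=\mathrm{id}$. Unless stated, nothing is required at infinity. We call $\Psi$ \emph{strict} if $a\equiv1$. The strict contactomorphisms are the lifts of the exact symplectomorphisms of $T^*M$.

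Two features separate the question from its conservative version.
\begin{itemize}
\item Bernard recognizes minimizing orbits by the action of pseudo-orbits on the critical energy level. For a discounted system, every compact invariant set lies in $\{H=0\}$, minimizing or not, and action saved in the remote past is forgotten.
\item Under (H3) the dissipation may vanish on part of the phase space. Hence the contraction on which \cite{AHV} rests is not available either.
\end{itemize}

\subsection{Ma\~n\'e sets and Mather sets}
By a \emph{plane} at $z\in J$ we mean a Lagrangian subspace of $\xi_z$. It is \emph{transverse} if it meets the vertical plane $\{dx=0\}\cap\xi_z$ only at $0$. In this subsection, $K$ and $H=\Psi_*K$ both satisfy (H1)--(H3) and (A).

\begin{definition}[Index]\label{defind}
Let $z\in\tN(K)$. Choose a plane $E$ at $z$ such that $E(t)=D\Phi^K_tE$ is transverse for all $t\ge0$. The integer $\ind_\Psi(z)$ is the Maslov index of the path
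\[
s\mapsto D\Psi_s\,E(t),\qquad s\in[0,1],
\]
for large $t$. That is, it is the algebraic number of crossings of this path with the vertical, the crossings made by Tonelli flows being counted positively.
\end{definition}

We show in Section \ref{sind} that $E$ exists and that the index depends neither on $E$ nor on the large time $t$. The index involves only the linearized dynamics along one orbit, whereas being semi-static means beating all curves in $M$. Nevertheless the first decides the second.

\begin{theorem}[\bf Index criterion]\label{main}
Let $K$ and $H=\Psi_*K$ satisfy {\rm (H1)--(H3)} and {\rm (A)}.
\begin{itemize}
\item[(1)] {\bf Non-negativity}: $\ind_\Psi(z)\ge0$ for every $z\in\tN(K)$.
\item[(2)] {\bf Characterization}: for $z\in\tN(K)$,
\[
\Psi(z)\in\tN(H)\quad\Longleftrightarrow\quad\ind_\Psi(z)=0 .
\]
\item[(3)] {\bf Mather measures}: $\ind_\Psi$ is constant on the support of each ergodic Mather measure $m$ of $K$. If this constant is zero, then $\Psi_*m$ is a Mather measure of $H$. Otherwise the support of $\Psi_*m$ does not meet $\tN(H)$.
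\end{itemize}
\end{theorem}

For Hamiltonians with $H_u>0$ one has $\tA=\tN$, so in that case (2) is also a criterion for Aubry sets. When $K$ does not depend on $u$ and $\Psi$ is strict, Bernard's theorem and (2) show that the index always vanishes.

The use of the Maslov index and of graph selectors for convex Hamiltonians comes from work on Birkhoff's theorem and on non-removable intersections \cite{BP,PPS,Ar}; see \cite{AFR,AHV} for discounted systems. Our proof damps the system along the given orbit, and then uses the Morse index of the point chosen by a graph selector to rule out focal points in the other coordinates.

\subsection{Aubry sets}
Positive indices do occur, and they can affect the whole Aubry set.

\begin{theorem}[\bf Failure of invariance]\label{fail}
Let $\lambda>0$ and $n\ge1$.
\begin{itemize}
\item[(1)] {\bf Displacement}: let $M=S^n\times N$, where $N$ is a closed connected manifold, possibly a point. There are a discounted Hamiltonian $H=\lambda u+h(x,p)$ and a strict contactomorphism $\Sigma$, isotopic to the identity, such that
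\[
H\circ\Sigma=H,\qquad \Sigma^2=\mathrm{id},\qquad \Sigma\big(\tA(H)\big)\cap\tA(H)=\emptyset .
\]
If $N$ is a point, then $\tA(H)$ is a single hyperbolic fixed point.
\item[(2)] {\bf Removal of a basin}: let $M$ be arbitrary of dimension $n$, and let $V$ be a smooth vector field on $M$. Suppose that an open set $D\subset M$ is identified with $\R^n$ in such a way that $V(x)=-\frac\lambda2x$ for large $|x|$. Then there are discounted Hamiltonians $K$ and $H=\Psi_*K$ of rate $\lambda$, where $\Psi$ lifts a compactly supported Hamiltonian diffeomorphism, such that
\[
\tA(K)=\{(x,0,0):x\in M\},\qquad \tA(H)=\{(x,0,0):x\in M\setminus D\},
\]
and the flow on $\tA(K)$ is the flow of $V$.
\end{itemize}
\end{theorem}

Item (1) covers all tori. It shows that none of the sets $\tM$, $\tA$, $\tN$ can be defined in terms of the flow and the contact form alone. In Item (2), a set $D$ exists on every manifold: take the basin of a linear sink, and then change $V$ at will on a compact part of it. For $M=S^n$ and $D=\R^n$, one and the same flow has an Aubry set which is a sphere in some Tonelli coordinates and a point in others. Thus the dimension of the Aubry set is not an invariant, and for $n\ge3$ neither is its topological entropy.

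\subsection{Weak KAM solutions}
If the conjugacy can be reached without leaving the Tonelli class, the whole theory is preserved, and no monotonicity is needed. Let $\tilde\cS_s$ denote the strongly static set of \cite{WWY3}.

\begin{theorem}[\bf Invariance under deformation]\label{defo}
Let $K$ satisfy {\rm (H1), (H2)} and $|K_u|\le\lambda$. Suppose that $(\Psi_s)$ is compactly supported, or that $K$ is discounted and $(\Psi_s)$ is generated by compactly supported functions on $T^*M$. Assume that every $(\Psi_s)_*K$ satisfies {\rm (H1)}, and let $H=\Psi_*K$.
\begin{itemize}
\item[(1)] {\bf Shift equivalence}: there are $\tau>0$ and continuous order preserving maps $\mathcal P,\mathcal Q:C(M)\to C(M)$ such that, for all $t\ge0$,
\[
\mathcal PT^K_t=T^H_t\mathcal P,\qquad \mathcal QT^H_t=T^K_t\mathcal Q,\qquad
\mathcal Q\mathcal P=T^K_{2\tau},\qquad \mathcal P\mathcal Q=T^H_{2\tau}.
\]
In particular, $\mathcal P$ is a homeomorphism from $\cS_-(K)$ onto $\cS_-(H)$.
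\item[(2)] {\bf Invariance}: $\Psi$ maps the sets $\tM$, $\tilde\cS_s$, $\tA$, $\tN$ of $K$ onto those of $H$.
\end{itemize}
\end{theorem}

Item (1) is related to the commutation of the Lax-Oleinik semigroups of commuting Hamiltonians \cite{Za,Ji}. It follows from Item (2) that the conjugacies of Theorem \ref{fail}(2) cannot be deformed to the identity in this way.

Section \ref{sind} justifies Definition \ref{defind}. Theorems \ref{main}, \ref{fail} and \ref{defo} are proved in Sections \ref{smane}, \ref{saubry} and \ref{swk}, which are independent of each other. Appendix \ref{gene} states the known results that we use: (W1)--(W5), (M1)--(M3) and Proposition \ref{sel}.

\section{The index}\label{sind}

In this section and the next, $K$ and $H=\Psi_*K$ satisfy (H1)--(H3) and (A). Planes are graded, and $\mu$ is their Maslov index (see Appendix \ref{maslov}). We put
\[
\delta(E)=\mu(\Psi_*E)-\mu(E).
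\]
If $E$ and $\Psi_*E$ are transverse, then $\delta(E)$ is the Maslov index of $s\mapsto D\Psi_sE$.

\begin{lemma}
At each $z\in\tN(K)$ there is a plane $E$ such that $E(t)$ is transverse for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $z\in\tN_v$ and let $v_+$ be as in (W4). Since $v$ is semiconcave, there is a smooth $g\ge v$ with $z\in j^1g$. Take $E=T_z\,j^1g$. As long as $E(t)$ is transverse, $\Phi^K_t(j^1g)$ is, near $z(t)$, the $1$-jet of a local smooth function $g_t$. By \eqref{above} we have $g_t\ge v\ge v_+$, with equality at $\pi z(t)$. As $v_+$ is semiconvex, the slope of $E(t)$ stays bounded from below. It stays bounded from above by (M3). So transversality is never lost.
\end{proof}

Call a plane $E$ \emph{regular} if $\mu(E(t))$ is bounded for $t\ge0$. For a regular plane at $z\in\tN(K)$, (M1) shows that $\mu(\Psi_*E(t))$ is bounded too. By (M2), both $E(t)$ and $\Psi_*E(t)$ are then transverse for large $t$, and $\delta(E(t))$ is eventually constant.

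\begin{proposition}\label{well}
Let $z\in\tN(K)$.
\begin{itemize}
\item[(i)] The number $\ind_\Psi(z)=\lim_{t\to+\infty}\delta(E(t))$ is the same for all regular planes $E$ at $z$.
\item[(ii)] $\ind_\Psi(\bar z)=\ind_\Psi(z)$ for every $\bar z$ in the $\omega$-limit set $\omega(z)$.
\item[(iii)] If $\Psi(z)\in\tN(H)$, then $\ind_{\Psi^{-1}}(\Psi(z))=-\ind_\Psi(z)$.
\end{itemize}
\end{proposition}

\begin{proof}
For (i), we compare $E$ with the principal solution of the linearized equation \cite[Chapter XI]{Ha}.

\medskip\noindent{\bf Step 1.} Let $\Gamma$ be a plane which is transverse on $[s,\infty)$. Let $(X_\Gamma,Y_\Gamma)$ be the matrix solution of \eqref{lin} that spans it, with $X_\Gamma(s)=\Id$. Put
\[
R(t)=\int_s^t e^{-\int_s^rK_u}\,X_\Gamma^{-1}K_{pp}X_\Gamma^{-T}\,dr .
\]
For any solution $(X,Y)$, the Wronskian $W=X_\Gamma^TY-Y_\Gamma^TX$ satisfies $\dot W=-K_uW$, and $\frac{d}{dt}(X_\Gamma^{-1}X)=X_\Gamma^{-1}K_{pp}X_\Gamma^{-T}W$. Hence the plane whose slope at time $s$ is that of $\Gamma$ plus a symmetric matrix $q$ has
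\[
X(t)=X_\Gamma(t)\big(\Id+R(t)q\big).
\]
The matrix $R(t)^{-1}$ decreases strictly from $+\infty$ to a limit $\rho_\Gamma\ge0$. So this plane is transverse on $[s,\infty)$ if and only if $q\ge-\rho_\Gamma$. Consequently, among the planes transverse on $[s,\infty)$ there is one with least slope at time $s$, and it is characterized by $\rho_\Gamma=0$. From now on $\Gamma$ denotes this plane. The condition $\rho_\Gamma=0$ says that all eigenvalues of $R(t)$ tend to $+\infty$, so it persists when $s$ is increased.

\medskip\noindent{\bf Step 2.} Increase $s$ so that $\Gamma$, $E$, $\Psi_*\Gamma$ and $\Psi_*E$ are transverse on $[s-1,\infty)$. By (M3) their slopes are bounded on $[s,\infty)$. Therefore
\[
X_{\Psi_*\Gamma}(t)=Z(t)X_\Gamma(t)Z(s)^{-1}
\]
with $Z$ and $Z^{-1}$ bounded. The factors $e^{-\int K_u}$ and $e^{-\int H_u}$ along the two orbits are those by which the flows multiply $\alpha$. Their ratio is $a(z(s))/a(z(t))$, which is bounded above and away from $0$. Both $K_{pp}$ and $H_{pp}$ are bounded and uniformly positive along the orbits. It follows that $\rho_{\Psi_*\Gamma}=0$ for $H$. Thus $\Psi_*\Gamma$ has the least slope for $H$.

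\medskip\noindent{\bf Step 3.} At time $s$, subtract the slopes of $\Gamma$ and $\Psi_*\Gamma$, so that both become $\{Y=0\}$. Since $D\Psi$ is conformally symplectic on $\xi$, it then has the form
\[
(X,Y)\mapsto\big(Z(X+QY),\ aZ^{-T}Y\big),\qquad Q=Q^T .
\]
The plane $E(s)$ has a slope $q\ge0$ by Step 1. Its image has the slope
\[
aZ^{-T}q^{1/2}\big(\Id+q^{1/2}Qq^{1/2}\big)^{-1}q^{1/2}Z^{-1},
\]
which is non-negative by Step 2. The invertible matrix $\Id+q^{1/2}Qq^{1/2}$ is therefore positive on the range of $q$, and it is the identity on $\ker q$. So $\Id+\theta q^{1/2}Qq^{1/2}>0$ for $0\le\theta\le1$. This means that the planes of slope $\theta q$ and their images are all transverse. Hence $\delta(E(s))=\delta(\Gamma(s))$, which proves (i).

\medskip
For (ii), let $z(t_k)\to\bar z$ and $E(t_k)\to\bar E$. The slopes of $E(t)$ and $\Psi_*E(t)$ are bounded for large $t$. So $\bar E(t)$ and $\Psi_*\bar E(t)$ are always transverse, and $\delta(\bar E(t))=\ind_\Psi(z)$. For (iii), compute the index of $\Psi^{-1}$ with the regular plane $\Psi_*E$.
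\end{proof}

\section{Ma\~n\'e sets and Mather sets}\label{smane}

This section contains the proof of Theorem \ref{main}. Fix $v\in\cS_-(K)$ and an orbit $z(t)=(x(t),u(t),p(t))$ in $\tN_v$. Put
\[
w(t)=\Psi(z(t)),\qquad d=\ind_\Psi(z(0)),\qquad \Delta(x,u,p)=u-v(x).
\]
We write $u_w(t)$ for the $u$-coordinate of $w(t)$.

For a semiconcave function $W$ on $M$ we shall use a \emph{family of support functions}. This is a family $\varphi_\zeta\in C^\infty(M)$, depending smoothly on $\zeta\in J$, such that $j^1\varphi_\zeta(\pi\zeta)=\zeta$, and such that $\varphi_\zeta>W$ outside $\pi\zeta$ whenever $\zeta\in G_W$. To get one, cut off the affine function defined by $\zeta$ in normal coordinates, and add a large multiple of a smoothed squared distance to $\pi\zeta$.

\subsection{Damping along the orbit}
Let $c=\inf_t u_w(t)$ and $\Lambda_0=\Psi^{-1}(j^1c)$. Choose $R_0>0$ with $\Delta\le R_0$ on $\Lambda_0$. Let $\beta:J\to[0,1]$ be smooth and positive exactly on
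\[
\Omega=\{\Delta<R_0+1,\ |p|<\Lip v+2\}.
\]
With support functions $\varphi_\zeta$ of $v$, define for $0<\eps\le1$
\[
K^\eps(t,x,u,p)=K(x,u,p)+\eps\,\beta(x,u,p)\big(u-\varphi_{z(t)}(x)\big),\qquad H^\eps=\Psi_*K^\eps .
\]
All derivatives of $(t,x)\mapsto\varphi_{z(t)}(x)$ are bounded. We take $\beta=\sum c_j\beta_j$, with $\beta_j\ge0$ compactly supported and $c_j>0$ small enough. Then the derivatives of order $0$ to $3$ of $K^\eps-K$ and $H^\eps-H$ are bounded by $\eps$, and
\[
K^\eps_{pp}\ge\tfrac12K_{pp},\qquad H^\eps_{pp}\ge\tfrac12H_{pp}.
\]
Since $j^1\varphi_{z(t)}$ passes through $z(t)$, the contact vector field of the added term vanishes at $z(t)$. So $z$ is an orbit of $K^\eps$, and $w$ is an orbit of $H^\eps$. Let $L^\eps$ be the Lagrangian of $K^\eps$.

\begin{lemma}\label{gap}
The flows of $K^\eps$ and $H^\eps$ are forward complete. For each $R>0$ there is $b=b(R,\eps)>0$ such that every orbit $\zeta$ of $K^\eps$ on an interval $[s,t]$, $s<t$, has the following properties.
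\begin{itemize}
\item[(i)] If $\Delta(\zeta(s))\ge-R$, then $\Delta(\zeta(t))\ge-Re^{-b(t-s)}$.
\item[(ii)] If $\Delta(\zeta(t))\le0$, then $\Delta(\zeta(s))\le0$.
\item[(iii)] If $\Delta\circ\zeta\equiv0$ and $\pi\zeta(t)=x(t)$, then $\zeta=z$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $y=\pi\zeta$ and $\Delta=\Delta\circ\zeta$. Since $v$ is semiconcave, for almost every time we have $\frac{d}{dt}v(y)=q\cdot\dot y$ for some $q$ with $(y,v(y),q)\in G_v$ \cite[Section 3.3]{CS}. Here $K(y,v(y),q)=0$ and $|q|\le\Lip v$. By Fenchel's inequality and $\varphi_{z(t)}\ge v$,
\[
\dot\Delta\ge-K^\eps(t,y,v+\Delta,q)\ge-K(y,v+\Delta,q)-\eps\beta(y,v+\Delta,q)\,\Delta .
\]
By (H3), $\dot\Delta\ge-(\lambda+1)\Delta$ where $\Delta\ge0$, and $\dot\Delta\ge\eps\beta|\Delta|$ where $\Delta\le0$. The function $\beta$ has a positive minimum on $\{-R\le\Delta\le0,\ |p|\le\Lip v\}$. This gives (i) and (ii).

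In (iii), $v$ is differentiable at $x(t)$ with derivative $p(t)$, and $K^\eps(t,z(t))=0$. So $\dot\Delta(t)=0$ is the equality case of Fenchel's inequality, which forces $\zeta(t)=z(t)$.

It remains to prove completeness. Along an orbit, $\frac{d}{dt}K^\eps=K^\eps_t-K^\eps_uK^\eps$. Thus $K^\eps$, and hence $K$, is bounded on bounded time intervals. By (i), $u$ is bounded from below in forward time, so $p$ is bounded by (H2) and (H3). Convexity gives
\[
\dot u\le K^\eps(t,x,u,2p)-2K^\eps(t,x,u,p)\le C(1+|u|),
\]
so $u$ is bounded from above as well. The flow of $H^\eps$ is conjugate to that of $K^\eps$.
\end{proof}

The next lemma is the only place where the value of the index enters.

\begin{lemma}\label{unif}
There is $\tau\ge1$ with the following property. Let $\eps\le1/\tau$ and $t\ge\tau$. Let $\zeta$ be an orbit of $K^\eps$ on $[t-\tau,t]$ with $|\Delta\circ\zeta|\le1/\tau$ and $\pi\zeta(t)=x(t)$. Then every plane $E(\cdot)$ transported along $\zeta$ satisfies
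\[
\mu(E(t))\le0\quad\Longrightarrow\quad\mu\big(\Psi_*E(t-\tau)\big)\le d .
\]
\end{lemma}

\begin{proof}
Suppose that this fails for each $\tau=k\in\mathbb N$, with data $\eps_k,t_k,\zeta_k,E_k$. By (M2), applied to $K^{\eps_k}$ and to $H^{\eps_k}$,
\begin{equation}\label{contra}
\mu(E_k(r))\le0,\qquad \mu(\Psi_*E_k(r))\ge d+1,\qquad t_k-k\le r\le t_k .
\end{equation}

The $u$-coordinate of $\zeta_k$ is uniformly bounded, and its derivative is $L^{\eps_k}$. So each unit interval contains a time at which $L^{\eps_k}$ is uniformly bounded. At such a time the velocity and the momentum are uniformly bounded, by superlinearity. The equation for $\frac{d}{dt}K^\eps$ then shows that all $\zeta_k|_{[t_k-k+1,t_k]}$ lie in one compact set.

Along a subsequence, $z(t_k)\to\bar z\in\omega(z)$, and $\zeta_k(t_k+\cdot)$ converges locally uniformly on $(-\infty,0]$ to an orbit of $K$. On this orbit $\Delta=0$, and it ends over $\pi\bar z$. Since $\bar z\in\tN_v$, the argument of Lemma \ref{gap}(iii) shows that it is the orbit of $\bar z$.

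We can therefore choose $r_k\to+\infty$, with $r_k\le k/2$, so slowly that along a subsequence $\zeta_k(t_k-r_k)\to\hat z\in\omega(z)$. By \eqref{contra} and (M1), we may also assume that $E_k(t_k-r_k)$ converges to a graded plane $\hat E$. Then $E_k(t_k-r_k+r)\to\hat E(r)=D\Phi^K_r\hat E$ for every $r$. By lower semicontinuity $\mu(\hat E(r))\le0$, so $\hat E$ is regular. For large $r$ the plane $\Psi_*\hat E(r)$ is transverse, and \eqref{contra} gives $\mu(\Psi_*\hat E(r))\ge d+1$. Hence $\ind_\Psi(\hat z)\ge d+1$, contrary to Proposition \ref{well}(ii).
\end{proof}

\subsection{An entire solution}
Let $\Phi_{s,t}$ and $T_{s,t}$ be the flow and the Lax-Oleinik operators of $H^\eps$. Put $U_{s_0}(t)=T_{s_0,t}\,c$. We claim that $U_{s_0}(t)$ is bounded for $t\ge s_0+1$, uniformly in $t$, $s_0$ and $\eps$.

We have $K^\eps\le K$ outside the relatively compact set $\Omega\cap\{\Delta>0\}$. So $H^\eps\le H$ outside a fixed compact set. Take $v'\in\cS_-(H)$. For a large constant $C$, we have $v'-C\le c$, and (H3) shows that $v'-C$ is a subsolution for $H^\eps$. Thus $U_{s_0}\ge v'-C$ by (W2). On the other hand, \eqref{above} gives $U_{s_0}(t,\pi w(t))\le u_w(t)$. Applying (W2) along geodesics of duration $1$ issued from $\pi w(t-1)$, we get an upper bound on all of $M$.

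By (W3), along some sequence $s_0\to-\infty$ the functions $U_{s_0}$ converge locally uniformly to a function $U=U^\eps$ on $\R\times M$. It satisfies $U(t)=T_{s,t}U(s)$ for all $s<t$. It is bounded, Lipschitz, and semiconcave in $x$, uniformly in $t$ and $\eps$.

\begin{lemma}\label{pick}
Let $s<t$, and let $g<U(s)$ be smooth. Put $\Theta=\Psi^{-1}\Phi_{s,t}$. Then there is $\eta\in j^1g$ such that
\[
\pi\Theta(\eta)=x(t),\qquad \Delta(\Theta(\eta))\le0,\qquad \mu\big(\Theta_*T_\eta\,j^1g\big)\le0 .
\]
\end{lemma}

\begin{proof}
Take $s_0<s$ in the sequence above, with $g<U_{s_0}(s)$. By (W2) there is a smooth subsolution $(g_r)_{s_0\le r\le s}$ for $H^\eps$ with $g_{s_0}\le c$ and $g_s\ge g$. We join the zero section to $\Theta(j^1g)$ in three stages, and follow the selector $\sigma$ of Proposition \ref{sel}.

\medskip\noindent{\bf Stage 1.} Translate the zero section to $j^1c$, and then apply $\Psi_r^{-1}$, $0\le r\le1$. We arrive at $\Lambda_0$, where $\sigma\le v+R_0$.

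\medskip\noindent{\bf Stage 2.} Move $\Lambda_0$ by the flow of $K^\eps$ from time $s_0$ to time $t$. By Proposition \ref{sel}(b), $\sigma_r+K^\eps(r,x,\sigma,D\sigma)=0$ almost everywhere. Let $y(r)=\sigma(r,x(r))-u(r)$. Where $y\ge0$, (W2) and (H3) give
\[
\dot y\le L^\eps(r,x,u+y,\dot x)-\dot u
\le\max_q\Big\{\big[q\cdot\dot x-K(x,u,q)-\dot u\big]-\eps\beta(x,u+y,q)\,y\Big\},
\]
with $x,u$ evaluated at time $r$. The square bracket is non-positive, and it is at most a negative constant when $|q-p(r)|\ge1$. When $|q-p(r)|\le1$ and $0\le y\le R_0$, the factor $\beta$ is at least a positive constant. Hence
\begin{equation}\label{down}
\sigma(t,x(t))\le u(t)+R_0e^{-b'(t-s_0)},
\end{equation}
with $b'>0$ independent of $s_0$. We have arrived at $\Psi^{-1}\Phi_{s_0,t}(j^1c)$.

\medskip\noindent{\bf Stage 3.} Decrease $c$ linearly to $g_{s_0}$. Then follow $\Psi^{-1}\Phi_{r,t}(j^1g_r)$ for $s_0\le r\le s$. Finally decrease $g_s$ linearly to $g$. The form $\alpha$ is non-positive on the velocity of this isotopy. This is clear for the first and last parts. For the middle part, its value is a positive multiple of
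\[
\partial_rg_r+H^\eps(r,\cdot,g_r,Dg_r)\le0 .
\]
By Proposition \ref{sel}(b), the selector does not increase during this stage.

\medskip
So the selector of $\Theta(j^1g)$ satisfies \eqref{down}. The grading carried along the isotopy is that of $\Theta_*T\,j^1g$, by continuity. Proposition \ref{sel}(a) now gives a point $\eta$ with the required properties, except that $\Delta(\Theta(\eta))\le R_0e^{-b'(t-s_0)}$. Let $s_0\to-\infty$, and use the compactness of $j^1g$ and the lower semicontinuity of $\mu$.
\end{proof}

We shall apply Lemma \ref{pick} to smoothings of $U(s)$ which are very concave wherever they leave its pseudograph.

\begin{lemma}\label{smooth}
Let $W$ be semiconcave on $M$. There are smooth functions $g_k<W$, converging uniformly to $W$ and with uniformly bounded differentials, with the following property. If $y_k\in M$ and the Hessians $\nabla^2g_k(y_k)$ are bounded from below, then every limit point of $j^1g_k(y_k)$ lies in $G_W$.
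\end{lemma}

\begin{proof}
Let $\varphi_\zeta$ be support functions of $W$, and let $m$ be a probability measure with support $G_W$. Put
\[
\tilde g_k=-\frac1k\log\int e^{-k\varphi_\zeta}\,dm(\zeta).
\]
We have $\min_{\zeta\in G_W}\varphi_\zeta=W$, and balls of a given radius centered in $G_W$ have measure bounded away from $0$. So $\tilde g_k\to W$ uniformly. We obtain $g_k<W$ by subtracting constants that tend to $0$.

For the probability measures $m_k=e^{-k(\varphi_\zeta(y_k)-\tilde g_k(y_k))}m$ we have, at $y_k$,
\[
Dg_k=\int D\varphi_\zeta\,dm_k,\qquad
\nabla^2g_k=\int\nabla^2\varphi_\zeta\,dm_k-k\operatorname{Cov}_{m_k}(D\varphi_\zeta).
\]
The first formula bounds the differentials. By the second, a lower bound on the Hessians forces the covariances to tend to $0$. Pass to a subsequence with $y_k\to y$ and $m_k\to m_\infty$. The measure $m_\infty$ is carried by $\{\zeta\in G_W:\varphi_\zeta(y)=W(y)\}$, that is, by the points of $G_W$ over $y$. For such a point, $D\varphi_\zeta(y)$ is the momentum of $\zeta$. As the covariance vanishes, $m_\infty$ is the Dirac mass at some $\zeta\in G_W$, and $j^1g_k(y_k)\to\zeta$.
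\end{proof}

\subsection{Proof of Theorem \ref{main}}
Fix $\eps\le1/\tau$ and $s\in\R$. Let $g_k$ be given by Lemma \ref{smooth} for $W=U(s)$. Choose $R>0$ such that $\Delta\ge-R$ on all the sets $\Psi^{-1}(j^1g_k)$ and $\Psi^{-1}(G_{U(r)})$, $r\in\R$. With $b=b(R,\eps)$, choose $t\ge\max\{\tau,s+\tau+2\}$ such that $Re^{-b(t-\tau-s)}\le1/\tau$.

Let $\eta_k\in j^1g_k$ be given by Lemma \ref{pick}. By Lemma \ref{gap}(i) and (ii), the orbit $r\mapsto\Psi^{-1}\Phi_{s,r}(\eta_k)$ satisfies $-1/\tau\le\Delta\le0$ on $[t-\tau,t]$. Hence (M2) and Lemma \ref{unif} give
\begin{equation}\label{key}
0\le\mu\big((\Phi_{s,t-\tau})_*T_{\eta_k}j^1g_k\big)\le d .
\end{equation}
This proves Item (1).

Suppose that $d=0$. By \eqref{key} and (M2), the plane $T_{\eta_k}j^1g_k$ stays transverse during $[s,s+1]$. By (M3), the Hessians of $g_k$ at $\pi\eta_k$ are bounded from below. Lemma \ref{smooth} yields a limit point $\eta\in G_{U(s)}$ of the sequence $\eta_k$.

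By (W3), the orbit of $H^\eps$ through $\eta$ at time $s$ lies in $G_{U(r)}$ at each time $r\le s$. Let $\zeta:(-\infty,t]\to J$ be its image under $\Psi^{-1}$. Then $\Delta\circ\zeta\ge-R$ on $(-\infty,s]$, so $\Delta\circ\zeta\ge0$ everywhere by Lemma \ref{gap}(i). Moreover $\Delta(\zeta(t))\le0$ and $\pi\zeta(t)=x(t)$. By Lemma \ref{gap}(ii) and (iii), $\zeta=z$, that is, $\eta=w(s)$. Since $s$ was arbitrary,
\begin{equation}\label{cal}
U^\eps(s,\pi w(s))=u_w(s)\qquad\text{for all }s\in\R .
\end{equation}

Along a sequence $\eps\to0$, the functions $U^\eps$ converge locally uniformly to a bounded Lipschitz viscosity solution $U^0$ of $U_t+H(x,U,DU)=0$ on $\R\times M$. Choose $s_k\to-\infty$ such that $U^0(s_k)$ converges uniformly to some $g$. By (W5),
\[
\|U^0(t)-T^H_{t-s_k}g\|_\infty\le\|U^0(s_k)-g\|_\infty\to0 .
\]
So $U^0(t)=\lim_{r\to+\infty}T^H_rg$ does not depend on $t$, and it belongs to $\cS_-(H)$. By \eqref{cal} and (W4), $w$ lies in $\tN(H)$.

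Conversely, suppose that $w$ lies in $\tN(H)$. Item (1) for $\Psi^{-1}$ and Proposition \ref{well}(iii) give $-d\ge0$, so $d=0$. This proves Item (2).

Finally, the support of an ergodic Mather measure $m$ is the $\omega$-limit set of one of its points $z$. So the index is constant on it, by Proposition \ref{well}(ii). If the index is zero, then $\Psi(z)$ lies in the compact invariant set $\tN_{v'}$ of some $v'\in\cS_-(H)$, and so does the support of $\Psi_*m$. If it is positive, Item (2) applies to every point of the support. This proves Item (3). \qed

\section{Aubry sets}\label{saubry}

This section contains the proof of Theorem \ref{fail}. Multiplying a Hamiltonian by a positive constant only rescales time, so we take $\lambda=2$. On $T^*\R^n$ we write $I=\frac12(|x|^2+|p|^2)$.

\subsection{A twist that keeps convexity}

\begin{lemma}\label{twist}
There are $\eps_0\in(0,1]$ and $\kappa>1$ such that for every $r>0$ there is a smooth non-increasing function $\theta:[0,\infty)\to[0,2\pi]$ with the following properties. It equals $2\pi$ near $[0,r^2/2]$ and $0$ near $[\kappa^2r^2/2,\infty)$. With $b(I)=I\theta(I)+\int_I^\infty\theta$, the function
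\begin{equation}\label{conv}
-2b(I)+\frac{\eps_0}2\big|x\sin\theta(I)+p\cos\theta(I)\big|^2
\end{equation}
has positive definite Hessian in $p$.
\end{lemma}

\begin{proof}
Write $\theta(I)=\vartheta(\log I)$, so that $b'(I)=\vartheta'$. For $I>0$, the Hessian is $A_1+\eps_0A_2$, where
\[
A_1=-2\vartheta'\,\Id-2\vartheta''\,\frac{p\otimes p}{I}\ \ge\ 2|\vartheta'|-4|\vartheta''| .
\]
The matrix $A_2$ is a polynomial in $\sin\vartheta$, $\cos\vartheta$, $\vartheta'$, $\vartheta''$ and the bounded vector $(x,p)/\sqrt I$. It equals $\Id$ when $(\vartheta,\vartheta',\vartheta'')$ is $(0,0,0)$ or $(2\pi,0,0)$.

First take $\vartheta_0(s)=2\pi/(1+e^{s/4})$. Then $|\vartheta_0''|\le\frac14|\vartheta_0'|$, so $A_1\ge|\vartheta_0'|>0$. Also $A_2$ is bounded, and $A_2\ge\frac12$ for $s$ outside a compact interval. On that interval $A_1$ has a positive lower bound. Hence, for small $\eps_0$, we have $A_1+\eps_0A_2\ge\eps_0/2$ everywhere.

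It follows that $A_1+\eps_0A_2\ge\eps_0/4$ for every $\vartheta$ close enough to $\vartheta_0$ in $C^2(\R)$. Choose such a $\vartheta$ which is non-increasing, equal to $2\pi$ near $-\infty$ and equal to $0$ near $+\infty$. The estimate holds for all translates of $\vartheta$, and this gives every $r$ with the same $\kappa$. Near $I=0$ the Hessian is $\eps_0\Id$.
\end{proof}

\begin{proposition}\label{remove}
Let $K=2u+k(x,p)$ be discounted, with $k(x,0)=0$, and put $V=k_p(\cdot,0)$. Let $D\subset M$ be an open set identified with $\R^n$. Suppose that, for some $r>0$, $V(x)=-x$ for $|x|\ge r$ and
\begin{equation}\label{model}
k(x,p)=\frac{\eps_0}2|p|^2-x\cdot p\qquad\text{for }r\le|(x,p)|\le\kappa r .
\end{equation}
Let $\Psi$ be the time-one map of the contact flow of $\chi(I)=-\int_I^\infty\theta$, extended by zero outside $T^*D$. Then $H=\Psi_*K$ is discounted, and
\[
\tA(K)=\{(x,0,0):x\in M\},\qquad\tA(H)=\{(x,0,0):x\notin D\}.
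\]
\end{proposition}

\begin{proof}
The function $0$ is a classical solution for $K$. So $\tA(K)$ is the zero section, and the flow on it is that of $V$. The set $D$ is invariant under this flow, and each orbit in $D$ enters $\{|x|\le r\}$.

The flow of $\chi$ is strict and preserves $I$. Along it, $u-\frac12x\cdot p$ has derivative $I\chi'-\chi=b(I)$. Hence $\Psi(x,u,p)=(x',u',p')$ is given by
\[
x'=x\cos\theta+p\sin\theta,\qquad p'=p\cos\theta-x\sin\theta,\qquad
u'-\tfrac12x'\cdot p'=u-\tfrac12x\cdot p+b .
\]
Thus $H=K-2b(0)$ for $|(x,p)|\le r$, and $H=K$ outside $\{|(x,p)|\le\kappa r\}$. In between, $H$ is the sum of $2u-x\cdot p$ and \eqref{conv}. By Lemma \ref{twist}, $H$ is discounted. Let $v$ be its viscosity solution, and let $\Lambda=\Psi(j^10)$. This is a compact invariant Legendrian contained in $\{H=0\}$.

\medskip\noindent{\bf Step 1.} We show that $\tA(H)\subset\Lambda$. For large $C$ we have $u\ge v(x)-C$ on $\Lambda$. Since $T^H_t(v-C)=v-Ce^{-2t}$, \eqref{above} gives
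\begin{equation}\label{over}
u\ge v(x)\quad\text{on }\Lambda .
\end{equation}
The selector $\sigma$ of $\Lambda$ is a subsolution, so $\sigma\le\lim_{t\to+\infty} T^H_t\sigma=v$. Together with \eqref{over} this gives $\sigma=v$. Therefore $\tA(H)\subset G_v\subset\Lambda$.

\medskip\noindent{\bf Step 2.} We show that $\Psi(y,0,0)\notin\tA(H)$ for $y\in D$. We have
\[
\Psi(y,0,0)=\big(y\cos\theta,\ b-\tfrac12|y|^2\sin\theta\cos\theta,\ -y\sin\theta\big).
\]
Consider those $y$ for which $0\le\theta\le\pi/2$. The corresponding points project onto all of $D$, and they satisfy $u\le b(I)<b(0)$. By \eqref{over}, $v<b(0)$ on $D$. For $|y|\le r$, the point $\Psi(y,0,0)=(y,b(0),0)$ therefore lies strictly above the graph of $v$. Since $\tA(H)$ is invariant, the claim follows.

\medskip\noindent{\bf Step 3.} We show that $(y,0,0)\in\tA(H)$ for $y\notin D$. For $r\le|x|\le\kappa r$,
\[
H(x,0,0)=-2b+\eps_0I\sin^2\theta\le-2I\theta+I\theta\le0 .
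\]
Elsewhere $H(x,0,0)$ equals $-2b(0)$ or $0$. So $0$ is a subsolution, and $v\ge0$. By \eqref{over}, $v=0$ on $M\setminus D$. The orbit of $(y,0,0)$ stays in the zero section over $M\setminus D$, so it lies in $\tN(H)=\tA(H)$ by (W4) and (W5).
\end{proof}

\subsection{Removal of a basin}\label{basin}
Write $V=-x+V_1$ on $D$, with $V_1$ supported in $\{|x|\le r_0\}$, and extend $V_1$ by zero. Let $\beta:\R^n\to[0,1]$ be smooth, equal to $1$ near $0$, and supported in $\{|p|\le\frac12\}$. For $r\ge4r_0$, take a metric $g$ on $M$ which is Euclidean on $\{|x|\le\kappa r\}$, and put
\begin{equation}\label{kdef}
k(x,p)=\frac{\eps_0}2|p|_g^2+p\cdot V(x)-\big(1-\beta(p/r)\big)\,p\cdot V_1(x).
\end{equation}
The Hessian in $p$ of the last term is $O(1/r)$. So $K=2u+k$ is discounted when $r$ is large. If $|(x,p)|\ge r$, then $|x|\ge r/2$ or $|p|\ge r/2$, so \eqref{model} holds. Proposition \ref{remove} gives Theorem \ref{fail}(2). \qed

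\subsection{Displacement}
First let $M=S^n=\R^n\cup\{\infty\}$ and $D=\R^n$. The map
\[
\rho(x)=(-x_1,x_2,\dots,x_n)/|x|^2
\]
is a half-turn of the round sphere which exchanges $0$ and $\infty$. Let $\hat\rho$ be its natural lift to $J$. We construct a Hamiltonian $K$ as in Proposition \ref{remove} which has a symmetry equal to $\hat\rho$ near $\{p=0\}$.

\medskip\noindent{\bf Step 1.} Let $f$ be a smooth odd function with $-\frac12\le f'\le0$ and $f=-1$ on $[3,\infty)$. The vector field $V(x)=f(\log|x|)\,x$ is smooth on $S^n$ and invariant under $\rho$. The field $V_1=V+x$ has compact support, and
\[
DV_1=(1+f)\Id+f'\,\frac{x\otimes x}{|x|^2}\ge-\frac12 .
\]
Define $k$ by \eqref{kdef}, with $r_0=e^3$ and $g=e^{2\phi(\log|x|)}|dx|^2$. Here $\phi=0$ for $|x|\le\kappa r$, $\phi'\le0$, and $\phi'=-2$ near $+\infty$, so that $g$ is smooth on $S^n$.

For $|x|\le\kappa r$, the flow satisfies $\dot p=-p-\beta(p/r)DV_1\,p$. Hence $\frac{d}{dt}\log|p|_g\le-\frac12$ there. For $|x|\ge\kappa r$, the vector field on $T^*M$ is the sum of a geodesic field, which preserves $|p|_g$, and of $(\dot x,\dot p)=(-x,-p)$. Hence $\frac{d}{dt}\log|p|_g=\phi'-1\le-1$ there.

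\medskip\noindent{\bf Step 2.} Let $g'$ be a $\rho$-invariant metric equal to $g$ on $\{|x|\ge2\}$. Given $\eta>0$, a logarithmic cut-off gives a smooth $\psi:[0,\infty)\to[0,1]$ which equals $1$ near $0$, is supported in $[0,\eta]$, and satisfies $|t\psi'|+|t^2\psi''|\le\eta$. Put
\[
K=2u+k+\frac{\eps_0}2\,\psi(|p|_g)\big(|p|_{g'}^2-|p|_g^2\big).
\]
The new term is supported in $\{|x|\le2,\ |p|\le\eta\}$. On this set, for small $\eta$, $K_{pp}$ is within $O(\eta)$ of $\eps_0$ times a convex combination of the two dual metrics, and $\dot p$ changes by $O(|p|^2)$. So for small $\eta$ the Hamiltonian $K$ satisfies the assumptions of Proposition \ref{remove}, and
\[
-C\le\frac{d}{dt}\log|p|_g\le-\frac14 .
\]
In particular its flow is complete. Near $\{p=0\}$ we have $K=2u+\frac{\eps_0}2|p|^2_{g'}+p\cdot V$. So $K\circ\hat\rho=K$ on a set $O=\{|p|_g<\eta'\}$. This set is forward invariant, and every orbit enters it.

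\medskip\noindent{\bf Step 3.} Define
\[
\Sigma_0(\zeta)=\Phi^K_{-t}\,\hat\rho\,\Phi^K_t(\zeta)\qquad\text{for any $t$ with }\Phi^K_t(\zeta)\in O .
\]
This does not depend on $t$, because $\hat\rho$ maps orbit segments in $O$ to orbit segments. The map $\Sigma_0$ is smooth, commutes with the flow, and equals $\hat\rho$ on $O$. Hence it is an involution. Since $(\Phi^K_t)^*\alpha=e^{-2t}\alpha$, it preserves $\alpha$. As $-K$ is the value of $\alpha$ on the vector field of the flow, we get $K\circ\Sigma_0=K$.

Let $m_s(x,u,p)=(x,su,sp)$. The maps $m_s^{-1}\Sigma_0m_s$, $0<s\le1$, are strict contactomorphisms, and on each compact set they equal $\hat\rho$ for small $s$. So $\Sigma_0$ is isotopic to $\hat\rho$, and hence to the identity, through strict contactomorphisms.

\medskip\noindent{\bf Step 4.} Let $\Psi$ and $H$ be given by Proposition \ref{remove}, and put $\Sigma=\Psi\Sigma_0\Psi^{-1}$. Then $H\circ\Sigma=H$ and
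\[
\tA(H)=\{(\infty,0,0)\},\qquad \Sigma(\infty,0,0)=(0,b(0),0).
\]
The linearized vector field at $(\infty,0,0)$ has the eigenvalues $1$, $-3$ and $-2$, so this fixed point is hyperbolic.

For $M=S^n\times N$, add $\frac12|p_N|^2$ to $H$ and let $\Sigma$ act trivially on $T^*N$. The viscosity solution does not depend on the point of $N$. So the Aubry set is the product of $\tA(H)$ with the zero section of $T^*N$, and it is again displaced. This proves Theorem \ref{fail}(1). \qed

\begin{remark}
In Proposition \ref{remove}, the isotopy makes one full turn on the ball $\{|(x,p)|\le r\}$. So the index is $2n$ over $D$ and $0$ over $M\setminus D$, in agreement with Theorem \ref{main}. Replacing $K$ and $H$ by $K(x,-u,-p)$ and $H(x,-u,-p)$ reverses the turn, and gives index $-2n$ on the recurrent orbits in $D$. Hence (H3) cannot be weakened to $|H_u|\le\lambda$ in Theorem \ref{main}.
\end{remark}

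\section{Weak KAM solutions}\label{swk}

This section contains the proof of Theorem \ref{defo}.

\subsection{Shift equivalence}
Let $F_s$ be the contact Hamiltonian that generates $\Psi_s$, and let $H_s=(\Psi_s)_*K$. The paths
\[
\Psi_s\Phi^K_{\tau s}\qquad\text{and}\qquad\Psi_{1-s}\Phi^K_{\tau s}\Psi^{-1},\qquad 0\le s\le1,
\]
start at the identity. They are generated by $\tau H_s+F_s$ and $\tau H_{1-s}-F_{1-s}$. Under either assumption of the theorem, $(F_s)_{pp}$ is bounded and $(H_s)_{pp}$ is uniformly positive on the support of $F_s$. So for large $\tau$ both generators are Tonelli in the sense of Appendix \ref{action}. Let $\mathcal P$ and $\mathcal Q$ be their Lax-Oleinik operators over $[0,1]$. Their time-one maps are $P=\Psi\Phi^K_\tau$ and $Q=\Phi^K_\tau\Psi^{-1}$. As partially defined maps, for $t\ge0$,
\begin{equation}\label{fact}
P\Phi^K_t=\Phi^H_tP,\qquad Q\Phi^H_t=\Phi^K_tQ,\qquad QP=\Phi^K_{2\tau},\qquad P\Phi^K_tQ=\Phi^H_{t+2\tau}.
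\end{equation}
Each side of these identities is the end map of a concatenation of Tonelli flows. By (W1), the action function and the Lax-Oleinik operator of such a concatenation depend only on its end map. This gives the four identities of Item (1). They show that $\mathcal P$ and $\mathcal Q$ restrict to mutually inverse maps between the fixed point sets $\cS_-(K)$ and $\cS_-(H)$.

\subsection{Invariance}
By symmetry it suffices to prove one inclusion for each set. Let $z$ be an orbit in $\tN_v$, with $v\in\cS_-(K)$. Put $w=\Psi z$, with $u$-coordinate $u_w$. Then
\[
Pz(t-\tau)=w(t),\qquad Qw(t)=z(t+\tau).
\]
By \eqref{above}, $u_w(t)\ge\mathcal Pv(\pi w(t))$. If this inequality were strict, then $z(t+\tau)$ would lie strictly above the graph of $\mathcal Q\mathcal Pv=v$. So $w$ lies in $\tN_{\mathcal Pv}$. This settles the Ma\~n\'e sets, the Mather measures and the Mather sets.

Write $(x,u)\rightsquigarrow(y,u')$ if $h_{x,u}(y,s)\le u'$ for some $s>0$. On an orbit in $\tN_v$ we have $h_{x(t_1),u(t_1)}(x(t_2),s)\ge u(t_2)$ for all $t_1,t_2$ and $s>0$. Hence such an orbit is static if and only if
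\[
(x(t_1),u(t_1))\rightsquigarrow(x(t_2),u(t_2)+\eta)\qquad\text{for all }t_1,t_2\in\R,\ \eta>0,
\]
and it is strongly static if and only if
\[
(x(t_1),u(t_1)-\eta)\rightsquigarrow(x(t_2),u(t_2))\qquad\text{for all }t_1,t_2\in\R,\ \eta>0 .
\]
Suppose that $z$ has one of these properties. Go from $w(t_1)$ to $z(t_1+\tau)$ by $Q$, then to $z(t_2-\tau)$ by the relation $\rightsquigarrow$ for $K$, and then to $w(t_2)$ by $P$. The action functions of $P$ and $Q$ are continuous and strictly increasing in the initial value. So a small excess before the last step gives a small excess after it, and a deficit before the first step gives a deficit after it. By the last identity in \eqref{fact}, $w$ has the same property for $H$. This proves Item (2). \qed

\appendix
\section{Generalities}\label{gene}

\subsection{Action functions}\label{action}
We call a smooth $F(t,x,u,p)$ \emph{Tonelli} if it satisfies (H1), satisfies (H2) uniformly in $t$, and has bounded $F_u$ and $F_t$. Let $L$ be its Lagrangian and $\Phi_{s,t}$ its local flow. For a Lipschitz function $W$ on $M$, the pseudograph $G_W$ is the closure of the set of $1$-jets $j^1W(x)=(x,W(x),DW(x))$ at points of differentiability. The following facts belong to the Herglotz variational principle and to the basic theory of viscosity solutions \cite{WWY,WWY1,CCJWY,CS}.

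\begin{itemize}
\item[\textbf{(W1)}] The action function $h_{x,u}(y)$ of $F$ over $[s,t]$ is the least $u$-coordinate of a point of $\Phi_{s,t}\{(x,u,p):p\in T_x^*M\}$ over $y$. It is continuous, and strictly increasing in $u$. The operators $T_{s,t}g(y)=\min_xh_{x,g(x)}(y)$ are continuous on $C(M)$, satisfy $T_{r,t}T_{s,r}=T_{s,t}$, and give the viscosity solutions of $U_t+F(t,x,U,DU)=0$. In particular, along each orbit,
\begin{equation}\label{above}
u(s)\ge g(x(s))\quad\Longrightarrow\quad u(t)\ge T_{s,t}g(x(t)),
\end{equation}
and likewise with strict inequalities. The description of $h$ and the composition rule also hold for concatenations of Tonelli Hamiltonians, since the momentum of a minimizer is continuous at a switching time.

\item[\textbf{(W2)}] A \emph{subsolution} is a Lipschitz function $\sigma$ with $\sigma_t+F(t,x,\sigma,D\sigma)\le0$ almost everywhere. It satisfies $\frac{d}{dt}\sigma(t,\gamma)\le L(t,\gamma,\sigma(t,\gamma),\dot\gamma)$ almost everywhere along each $C^1$ curve $\gamma$. Hence $\sigma(t)\le T_{s,t}\sigma(s)$. On a compact time interval, $\sigma$ is a uniform limit of smooth subsolutions lying below it: mollify, and subtract a small multiple of $e^{Ct}$ with $C>\sup|F_u|$.

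\item[\textbf{(W3)}] The function $U(t)=T_{s,t}g$ is locally Lipschitz for $t>s$, and up to $t=s$ if $g$ is smooth. It is semiconcave in $x$, and $G_{U(t)}\subset\Phi_{r,t}(G_{U(r)})$ for $s<r<t$. If $|U|\le C$ on $[t-1,t]\times M$, then the Lipschitz and semiconcavity constants on $[t-\frac12,t]\times M$ depend only on $C$ and $F$. They are uniform over all $F$ within a bounded $C^3$ distance of a fixed autonomous Tonelli $H$ and with $F_{pp}\ge\frac12H_{pp}$.
\end{itemize}

Now let $H$ be autonomous, and write $h_{x,u}(y,s)$ for the action function over $[0,s]$. Define $h^{y,u'}(x,s)$ as the number $u$ with $h_{x,u}(y,s)=u'$. A complete orbit is \emph{semi-static} if
\[
u(t_2)=\inf_{s>0}h_{x(t_1),u(t_1)}(x(t_2),s)
\]
for all $t_1<t_2$, and \emph{static} if this holds for all $t_1,t_2$. It is \emph{strongly static} if $u(t_2)=\sup_{s>0}h^{x(t_1),u(t_1)}(x(t_2),s)$ for all $t_1,t_2$; such an orbit is semi-static. The sets $\tN$ and $\tA$ are the unions of the semi-static and of the static orbits, and $\tilde\cS_s$ is the closure of the union of the strongly static orbits.

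\begin{itemize}
\item[\textbf{(W4)}] (\cite[Theorem 1.3, Remark 1.4]{WWY3}) For $v\in\cS_-(H)$, let $\tN_v$ be the union of the orbits with $u(t)=v(x(t))$ for all $t\in\R$. It is a compact subset of $G_v$, and $\tN=\bigcup_v\tN_v$. There is a semiconvex function $v_+\le v$ which equals $v$ on $\pi\tN_v$. In particular $v$ is differentiable on $\pi\tN_v$.

\item[\textbf{(W5)}] (\cite{SWY,WWY2,WWY3}) Under (H3) and (A), $T^H_t$ is non-expansive, and for each $g\in C(M)$, $T^H_tg$ converges uniformly to an element of $\cS_-(H)$. If moreover $H_u>0$, then $\cS_-(H)$ is a singleton and $\tA=\tN$. Discounted Hamiltonians satisfy (A).
\end{itemize}
A \emph{Mather measure} is an invariant probability measure supported in some $\tN_v$, and $\tM$ is the closure of the union of their supports.

\subsection{The Maslov index}\label{maslov}
A transverse plane is the tangent space of some $j^1g$, and its \emph{slope} is the Hessian of $g$ at the base point. The transverse planes at a point form a contractible set. A \emph{grading} of a plane $E$ is a homotopy class of paths of planes from this set to $E$. Tangent planes of $1$-jet graphs carry the trivial grading. Contact isotopies act on graded planes by continuity. In particular this defines $\Psi_*E$, and $\Psi_*$ intertwines the actions of the flows of $K$ and $\Psi_*K$.

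For a transverse graded plane, $\mu(E)$ is the Maslov index of the path relative to the vertical. For any other graded plane, it is the lower limit of $\mu$ over nearby transverse planes. Let $\nu(E)$ be the dimension of the intersection of $E$ with the vertical.

In a parallel frame along an orbit, the linearized flow of $F$ on $\xi$ reads
\begin{equation}\label{lin}
\dot X=BX+F_{pp}Y,\qquad \dot Y=-CX-(B^T+F_u)Y,\qquad C=C^T .
\end{equation}
The slope $P=YX^{-1}$ solves $\dot P=-PF_{pp}P-PB-B^TP-F_uP-C$. We use the following classical facts; see \cite{Arn}, and \cite{AFR} for conformally symplectic flows.

\begin{itemize}
\item[\textbf{(M1)}] The index $\mu$ is lower semicontinuous, and locally constant on transverse planes. Over a compact subset of $J$, the graded planes with $|\mu|\le m$ form a relatively compact set, and $\mu(\Psi_*E)-\mu(E)$ is bounded. This difference does not depend on the grading of $E$.

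\item[\textbf{(M2)}] Along a Tonelli flow, $\mu(E(t))-\mu(E(s))=\sum_{s\le r<t}\nu(E(r))$.

\item[\textbf{(M3)}] Along Tonelli orbits in a fixed compact set, the extreme eigenvalues $\ell$ of the slope satisfy $\dot\ell\le-c\ell^2+C$ with $c>0$. So the slope cannot blow up to $+\infty$ in forward time. Transversality on $[t-1,t]$ gives a uniform upper bound for $P(t)$, and transversality on $[t,t+1]$ gives a uniform lower bound.
\end{itemize}

\subsection{Graph selectors}
The next statement is the graph selector of Chaperon and Sikorav (see \cite{PPS,CFP}), together with the index of the selected point.

\begin{proposition}\label{sel}
Let $(\Lambda_r)_{r\in[0,1]}$ be a piecewise smooth isotopy of closed Legendrians starting at the zero section. Grade their tangent planes by continuity. There is a Lipschitz function $\sigma:[0,1]\times M\to\R$ such that:
\begin{itemize}
\item[(a)] for every $(r,x)$ there is a point $\zeta=(x,\sigma(r,x),p)\in\Lambda_r$ with $\mu(T_\zeta\Lambda_r)\le0$;
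\item[(b)] for every $r$ and almost every $x$, the point $\zeta=(x,\sigma,D_x\sigma)$ lies in $\Lambda_r$; for almost every $(r,x)$, $\partial_r\sigma$ is the value of $\alpha$ on the velocity of the isotopy at this point.
\end{itemize}
\end{proposition}

\begin{proof}
By Chekanov's theorem \cite{Ch}, there is a family of generating functions $S_r:M\times\R^N\to\R$ with
\[
\Lambda_r=\{(x,S_r,\partial_xS_r):\partial_\eta S_r(x,\eta)=0\}.
\]
Here $S_0$ is a nondegenerate quadratic form in $\eta$, of some index $k$, and $S_r-S_0$ has bounded differential. At a critical point, the Morse index of $S_r(x,\cdot)$ equals $k+\mu(T\Lambda_r)$. Indeed, the two quantities have the same jumps \cite{Vi,Th}, and they agree at $r=0$.

Let $\sigma(r,x)$ be the min-max value of $S_r(x,\cdot)$ over the generator of the $k$-th homology of $\R^N$ relative to a low sublevel set. It is Lipschitz in $(r,x)$. For a Morse function this value is attained at a critical point of index $k$. By approximation, it is always attained at a critical point of index at most $k$. This proves (a).

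By Sard's theorem, $S_r(x,\cdot)$ is Morse for every $r$ and almost every $x$. Near such a point, $\sigma$ takes at each point the value of one of finitely many smooth critical value functions. Two Lipschitz functions have the same derivative almost everywhere on the set where they agree. The derivatives of a critical value function are $\partial_xS_r=p$ and $\partial_rS_r=\dot u-p\cdot\dot x$. This proves (b).
\end{proof}

\end{document}
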